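\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\ci}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\rhoc}{\rho_{\mathrm c}}
\newcommand{\mugc}{\mu_{\mathrm{gc}}}
\newcommand{\Lz}{\Lambda_0^*}
\newcommand{\Lp}{\Lambda_+^*}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Wasserstein estimates for condensation\\ in Berlin--Kac spherical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

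\begin{document}
\maketitle

\begin{abstract}
We study the quadratic Wasserstein distance between the complex Berlin--Kac spherical model and a critical Gaussian field with an independent condensate. Lukkarinen bounded it by $CL^{d/2}\varepsilon^{1/4}$, where $\varepsilon$ measures an energy gap and the mass fluctuations of the normal fluid, and $C$ grows exponentially with the number of condensate modes. We show that the optimal exponent is $\frac12$ and that no gap is needed. Our bounds hold for arbitrary energies at every supercritical density, with optimal dependence on the number of condensate modes. In a region containing that of the earlier theorem, we find the exact leading term. For dispersion relations with non-degenerate minima, the distance has order $L^{1/2}$ if $d=3$ and $(\ln L)^{1/2}$ if $d=4$, and it converges to an explicit constant if $d\ge5$. We also obtain the optimal error for local moments. Finally, for all energies and all densities, we determine the distance from the grand canonical Gaussian measure up to absolute constants.
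\end{abstract}

\section{Introduction}

The spherical model of Berlin and Kac \cite{BK} describes continuous lattice spins whose only constraint is on their total length. In three or more dimensions it has a phase transition, and the mechanism is that of Bose--Einstein condensation. The Fourier modes of positive energy can hold only a limited density $\rhoc$, and any excess goes to the bottom of the spectrum. If the constraint is imposed only on average, one obtains the Gaussian mean spherical model of Lewis and Wannier \cite{LW}. The two ensembles differ locally once a condensate is present; see \cite{YW}.

We consider the complex version of the model on a periodic lattice $\Lambda$ with $V=L^d$ sites,
\begin{equation}\label{eq:model}
\mu_0[\rmd\phi]\propto \exp\Bigl(-\sum_{x,y\in\Lambda}\phi_x^*\alpha(x-y)\phi_y\Bigr)\,
\delta\Bigl(\sum_{x\in\Lambda}|\phi_x|^2-\rho V\Bigr)\prod_{x\in\Lambda}\rmd\phi_x^*\rmd\phi_x\,.
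\end{equation}
Lukkarinen \cite{Luk} proved that for $\Delta=\rho-\rhoc>0$ this measure is close to a measure $\mu_1$ under which $V_0$ condensate modes are independent of a Gaussian normal fluid. His main theorem states that
\begin{equation}\label{eq:old}
W_2(\mu_0,\mu_1)\le 2^4(\rho/\Delta)^{V_0/2}\sqrt{(\rho+\Delta)V_0}\;L^{d/2}\varepsilon_L^{1/4}\,,
\end{equation}
provided that
\begin{equation}\label{eq:oldhyp}
\varepsilon_L:=\max\Bigl(2\delta,\frac{\sigma^2}{\rhoc^2}\Bigr)\le\frac{\Delta^2}{2^5V_0^2\rho^2}\,.
\end{equation}
Here $\sigma^2$ is the variance of the normal fluid density, and $\delta$ is the ratio of the largest condensate energy to the smallest normal fluid energy. For a general dispersion relation, a small $\delta$ is produced by a pigeonhole argument, which leaves only a small power of $L$ in $\varepsilon_L$.

Coupling methods were subsequently applied to mean-field models by Koskinen and Lukkarinen \cite{KL}. Aru and Korzhenkova \cite{AK} identified the local limit of the real nearest neighbour model at all temperatures, including the critical one. Jiang, Hou and Li \cite{JHL} proved Wasserstein bounds on fixed windows for $O(N)$ models, in terms of the finite volume mass of the mean spherical model. Du and Huang \cite{DH} used the representation as a conditioned anisotropic Gaussian vector to find the critical overlap distribution of the spherical spin glass. For the distance between the full fields in \eqref{eq:model}, we know of no improvement of \eqref{eq:old} and of no lower bound.

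Our main result, Theorem \ref{th:main}, shows that the correct scale of this distance is $\sqrt V\sigma/\sqrt\Delta$. It makes no assumption on the energies, holds for all $\Delta>0$, and gives the exact leading term when $V_0\sigma/\Delta$ is small. In particular, $\varepsilon_L^{1/4}$ in \eqref{eq:old} can be replaced by $\varepsilon_L^{1/2}$, the exponential factor can be removed, and the new exponent is optimal. Theorem \ref{th:gc} covers every density, subcritical and critical ones included. It gives the order of the distance from the mean spherical model by one formula, valid for every spectrum.

The proofs rest on the fact that the mode occupations have a log-concave joint law. This yields monotone couplings and negative correlations, as in the work of Efron \cite{Efron} and of Joag-Dev and Proschan \cite{JP}. Through an isoperimetric inequality of Lov\'asz and Vempala \cite{LV}, it also yields a Poincar\'e inequality for the direction of the condensate, uniformly in the energies. From \cite{Luk} we take the idea of separating this direction from the condensate mass and of letting it act as a shift of the normal fluid energies. The loss in \eqref{eq:old} comes from mass which is moved across the whole sphere; we move it a short distance instead.

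The results are stated in Sec.~\ref{sec:results}. Local correlations are treated in Sec.~\ref{sec:local} and examples in Sec.~\ref{sec:examples}. The two main proofs occupy Secs.~\ref{sec:main} and \ref{sec:gc}. The Appendices collect elementary properties of the constrained measures and the known inequalities which we use.

\section{Separation of the condensate without an energy gap}\label{sec:results}

\subsection{Notations and the spherical model measure}

Let $\Lambda^*\subset\T^d$ be the dual lattice, and let $\omega(k)$, $k\in\Lambda^*$, be the Fourier transform of $\alpha$. These may be arbitrary real numbers. We set
\[
e_k:=\omega(k)-\min_{\Lambda^*}\omega\,,\qquad \lambda_k:=Ve_k\,,\qquad
\phi_x=\sum_{k\in\Lambda^*}z_k\rme^{\ci2\pi k\cdot x}\,,\qquad X_k:=|z_k|^2\,.
\]
Thus $z_k=\Phi_k/V$ in the notation of \cite{Luk}. As there, $W_2$ is the quadratic Wasserstein distance for the norm $(\sum_x|\phi_x|^2)^{1/2}$. We write $w$ for the quadratic Wasserstein distance for the Euclidean norm $|z|$, so that
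\[
W_2^2=Vw^2\,.
\]
For $A\subset\Lambda^*$ and $r>0$, let $\nu^A_r$ be the probability measure on the sphere $\{z\in\C^A:|z|^2=r\}$ with density proportional to $\exp(-\sum_{k\in A}\lambda_kX_k)$. Then $\mu_0=\nu_\rho^{\Lambda^*}$.

Unless stated otherwise, $c,C>0$ and the constants implicit in $O(\cdot)$ and $\asymp$ are absolute.

\subsection{Factorized and grand canonical measures}

By a \emph{split} we mean any partition of $\Lambda^*$ into nonempty sets $\Lz$ and $\Lp$ such that $e_k>0$ on $\Lp$. The energies of the two sets need not be separated, or even ordered. We write $z=(z^0,z^+)$ and $V_0:=|\Lz|$. Let $\mu_+$ be the Gaussian measure on $\C^{\Lp}$ with density proportional to $\exp(-\sum_{\Lp}\lambda_kX_k)$, and define
\[
\rhoc:=\sum_{k\in\Lp}\lambda_k^{-1}\,,\qquad
\sigma^2:=\sum_{k\in\Lp}\lambda_k^{-2}\,,\qquad
\kappa:=\sum_{k\in\Lp}\lambda_k^{-3}\,.
\]
Under $\mu_+$, the variable $|z^+|^2$ has mean $\rhoc$ and variance $\sigma^2$. If $\Delta:=\rho-\rhoc>0$, our \emph{factorized measure} is
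\[
\mu_*:=\nu_\Delta^{\Lz}\otimes\mu_+\,.
\]
Its condensate is itself a spherical model, with density $\Delta$. With $E_0:=\sum_{\Lz}\lambda_kX_k$, we set
\begin{equation}\label{eq:t}
\eta:=\frac{V_0\sigma}{\Delta}\,,\qquad t:=\frac{V_0-1-\mean{E_0}_{\mu_*}}{\Delta}\,.
\end{equation}
By Lemma \ref{th:basic}, $t$ is the logarithmic derivative of the condensate partition function, and $0\le t\le(V_0-1)/\Delta$.

Let $\delta:=\max_{\Lz}e_k/\min_{\Lp}e_k$. When $\delta<1$, the measure $\mu_1$ of \cite{Luk} is obtained by reweighting $\mu_*$ with $M(E_0/\Delta)$, where\footnote{This is the measure used in the proof in \cite[Sec.~5]{Luk}. The formula displayed in Sec.~2.2 there has $1-\rhoc/\Delta$ in the exponent where the proof has $1+\rhoc/\Delta$.}
\[
M(s):=\prod_{k\in\Lp}\frac{\rme^{-s/\lambda_k}}{1-s/\lambda_k}\,.
\]
If $e_k=0$ on $\Lz$, then $\mu_1=\mu_*$.

Finally, for any $\rho>0$ there is a unique $u_\rho>0$ such that the numbers $m_k:=(\lambda_k+u_\rho)^{-1}$, $k\in\Lambda^*$, add up to $\rho$. Under the \emph{grand canonical measure} $\mugc$, the $z_k$ are independent rotation invariant complex Gaussian variables with $\mean{X_k}=m_k$.

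\subsection{Main results}

\begin{theorem}\label{th:main}
Consider arbitrary $d$, $L$ and $\omega$, and any split of $\Lambda^*$.
\begin{enumerate}
\item\label{it:all} For every $\rho>\rhoc$,
\begin{equation}\label{eq:all}
c\,\frac{V\sigma^2}{\Delta+\sigma}\le W_2(\mu_0,\mu_*)^2\le C\,\frac{V_0V\sigma^2}{\Delta+\sqrt{V_0}\,\sigma}\,.
\end{equation}
\item\label{it:exact} If $\rho>\rhoc$ and $\eta\le1$, then
\begin{equation}\label{eq:exact}
W_2(\mu_0,\mu_*)^2=\frac V4\Bigl(\frac{\sigma^2}{\Delta}+t^2\kappa\Bigr)\bigl(1+O(\eta)\bigr)\,.
\end{equation}
\item\label{it:any} For every $\rho>0$ and every probability measure $\nu$ on $\C^{\Lz}$,
\[
W_2(\mu_0,\nu\otimes\mu_+)^2\ge c\,\frac{V\sigma^2}{\rho+\sigma}\,.
\]
\end{enumerate}
\end{theorem}

The first term in \eqref{eq:exact} is the cost of freezing the condensate mass. The second comes from the chemical potential which the condensate imposes on the normal fluid. Since $\kappa\le\sigma^3$, we have $t^2\kappa\le V_0\eta\,\sigma^2/\Delta$, and hence
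\begin{equation}\label{eq:simple}
W_2(\mu_0,\mu_*)=\frac{\sqrt V\sigma}{2\sqrt\Delta}\bigl(1+O(V_0\eta)\bigr)\qquad\text{if }V_0\eta\le1\,.
\end{equation}

For bounded $V_0$, item \ref{it:all} determines the order of the distance at all supercritical densities. Item \ref{it:exact} does so for any $V_0$ if $\eta\le1$. In the remaining case, $\eta>1$ with $V_0$ large, we do not determine the order for each individual spectrum. However, the upper bound in \eqref{eq:all} is then attained for all $V_0$ and $\eta$, as shown in Sec.~\ref{sec:many}.

\begin{proposition}\label{th:mu1}
If $\rho>\rhoc$ and $\delta\le\Delta/(4V_0\rho)$, then $W_2(\mu_1,\mu_*)^2\le CV_0\eta^2\,V\sigma^2/\Delta$. In particular, \eqref{eq:oldhyp} implies
\begin{equation}\label{eq:new}
W_2(\mu_0,\mu_1)\le C\rhoc\sqrt{V_0/\Delta}\;L^{d/2}\varepsilon_L^{1/2}\,.
\end{equation}
\end{proposition}

The proof is at the end of Sec.~\ref{sec:main}. When $V_0=1$ we have $\mu_1=\mu_*$ and $\varepsilon_L=\sigma^2/\rhoc^2$. Thus \eqref{eq:simple} shows that the exponent in \eqref{eq:new} cannot be improved.

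The next result involves no split and no condition on the density.

\begin{theorem}\label{th:gc}
For arbitrary $d$, $L$, $\omega$ and $\rho>0$,
\[
W_2(\mu_0,\mugc)^2\asymp V\,\frac{\sum_{k,l\in\Lambda^*}m_k^2\,m_l^2\min(m_k,m_l)}{\bigl(\sum_{k\in\Lambda^*}m_k^2\bigr)^2}\,.
\]
\end{theorem}

We now specialize to the dispersion relations of \cite{Luk}. Set $\ell_L:=L$ if $d=3$, $\ell_L:=\ln L$ if $d=4$, and $\ell_L:=1$ if $d\ge5$.

\begin{corollary}\label{th:disp}
Let $d\ge3$, and suppose that $\omega\in C^2(\T^d)$ has finitely many global minima, all non-degenerate. Let $\rho_\infty:=\int_{\T^d}(\omega-\min\omega)^{-1}\rmd k$ and choose $\Lz:=\{k:e_k<L^{-2}\}$. Then, for large $L$ and with constants depending on $\omega$, we have $V_0=O(1)$, $V\sigma^2\asymp\ell_L$, and
\[
W_2(\mu_0,\mu_*)^2\asymp\frac{\ell_L}{\Delta+\sqrt{\ell_L/V}}\qquad\text{uniformly in }\rho>\rhoc\,.
\]
For fixed $\rho>\rho_\infty$, the ratio of $W_2(\mu_0,\mu_*)^2$ to $V\sigma^2/(4(\rho-\rho_\infty))$ tends to one as $L\to\infty$. If $d\ge5$, then
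\[
\lim_{L\to\infty}W_2(\mu_0,\mu_*)^2=\frac1{4(\rho-\rho_\infty)}\int_{\T^d}\frac{\rmd k}{(\omega(k)-\min\omega)^2}\,.
\]
At fixed $\rho$, no other splits with bounded $V_0$ and no other condensate laws $\nu$ give $W_2(\mu_0,\nu\otimes\mu_+)^2=o(\ell_L)$.
\end{corollary}

\begin{proof}
Let $T_0$ be the set of minima. Then $\omega-\min\omega\asymp\dist(\cdot,T_0)^2$, and $\Lambda^*$ has a point within distance $O(1/L)$ of $T_0$. Hence
\[
c\dist(k,T_0)^2-CL^{-2}\le e_k\le C\dist(k,T_0)^2\,.
\]
It follows that $V_0=O(1)$ and that $e_k\asymp L^{-2}+\dist(k,T_0)^2$ on $\Lp$. Therefore $V\sigma^2\asymp L^{4-d}\sum_{n=1}^Ln^{d-5}\asymp\ell_L$. The lower bound survives the removal of any bounded number of terms, so it holds for all splits with bounded $V_0$.

Consider the step function which equals $1/e_k$ on the cube of side $1/L$ centred at $k\in\Lp$, and zero elsewhere. It is dominated by $C\dist(\cdot,T_0)^{-2}$ and converges almost everywhere to $(\omega-\min\omega)^{-1}$. Thus $\rhoc\to\rho_\infty$, and for $d\ge5$ also $V\sigma^2$ converges to the stated integral. Now apply Theorem \ref{th:main} and \eqref{eq:simple}.
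\end{proof}

For comparison, the bound on $W_2$ for these dispersion relations in \cite[Corollary 2.6]{Luk} is of order $L^{\frac d2-\frac{d/2-1}{2M_0+1}}$, where $M_0$ is an upper bound for $V_0$.

\section{Local correlation estimates}\label{sec:local}

By translation invariance, a bound on $w$ gives a bound of the same order for errors in local moments \cite[Lemma 3.1]{Luk}. In our case this would be $O(\sigma)$, but the true error is $O(\sigma^2)$. Monomials with different numbers of factors $\phi$ and $\phi^*$ have mean zero under both measures, so we consider only the others.

\begin{theorem}\label{th:local}
Consider any split with $\Delta\ge\sigma$, and let $\phi^I:=\prod_{i=1}^m\phi_{x_i}\phi^*_{y_i}$ for arbitrary sites $x_i,y_i$. Then
\[
\bigl|\mean{\phi^I}_{\mu_0}-\mean{\phi^I}_{\mu_*}\bigr|\le C(m,V_0)\,\rho^{m-1}\sigma^2/\Delta\,.
\]
\end{theorem}

\begin{proof}
Constants here may depend on $m$ and $V_0$. For $\mathbf k\in(\Lambda^*)^m$, let $n_k$ be the multiplicity of $k$ in $\mathbf k$. Let $J_0(\mathbf k)$ and $J_*(\mathbf k)$ be the means of $\prod_kX_k^{n_k}/n_k!$ under $\mu_0$ and $\mu_*$. The phases of the $z_k$ are independent and uniform, and $\mathbf k$ has $m!/\prod_kn_k!$ rearrangements. Hence the error is at most $m!\sum_{\mathbf k}|J_0-J_*|$.

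Suppose that $j$ entries of $\mathbf k$ lie in $\Lz$. Let $Z$ be the condensate partition function of Appendix \ref{sec:basic}, and let $\tilde Z$ be the partition function after adding one extra mode of energy $\lambda_{k_i}$ for each of these entries. For the other entries, let $P$ be the product of the $\lambda_{k_i}^{-1}$, and let $Y$ be a sum of independent exponential variables with rates $\lambda_{k_i}$. Let $\xi$ be independent of $Y$ and distributed as $|z^+|^2-\rhoc$ under $\mu_+$. Since $x^n\rme^{-\lambda x}/n!$ is the $(n+1)$-fold convolution of $\rme^{-\lambda x}$,
\[
J_0=P\,\frac{\E\tilde Z(\Delta-\xi-Y)}{\E Z(\Delta-\xi)}\,,\qquad
J_*=P\,\frac{\tilde Z(\Delta)}{Z(\Delta)}\le P\Delta^j\,.
\]
If $j=0$, then $J_0/J_*$ is the probability that a zero energy occupation $X_{k_0}$, sampled from $\mu_0$, exceeds $Y$. By \eqref{eq:ground} below, it lies in $[1-V_0\E Y/\Delta,1]$.

Let $j\ge1$. Lemma \ref{th:basic}\,(\ref{it:t}) gives $0\le s\tilde Z'(s)\le C\tilde Z(s)$ and $s^2|\tilde Z''(s)|\le C\tilde Z(s)$. Using Taylor's formula for $|v|\le\frac12$ and polynomial growth otherwise, we get for all real $v$
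\[
\bigl|\tilde Z(\Delta-\Delta v)-\tilde Z(\Delta)+\Delta v\tilde Z'(\Delta)\bigr|\le C\tilde Z(\Delta)\,v^2(1+|v|)^{V_0+m}\,.
\]
The same holds for $Z$. Each $L^p$ norm of $\xi$ and $Y$ is $O(\sigma)$, and $\E\xi=0$. Moreover, $\E Z(\Delta-\xi)\ge Z(\Delta)\PP(\xi\le0)\ge Z(\Delta)/\rme$. Thus, for every $j$,
\[
|J_0-J_*|\le CP\Delta^j\Bigl(\frac{\E Y}{\Delta}+\one_{\{j\ge1\}}\frac{\sigma^2}{\Delta^2}\Bigr)\,.
\]
At fixed $j$, we have $\sum_{\mathbf k}P\le C\rhoc^{m-j}$ and $\sum_{\mathbf k}P\,\E Y\le C(m-j)\rhoc^{m-j-1}\sigma^2$. The claim follows since $\Delta,\rhoc\le\rho$.
\end{proof}

The order $\sigma^2$ is optimal. If $V_0=1$, the normal fluid under $\mu_0$ is $\mu_+$ conditioned on $\xi<\Delta$, and the condensate mass is $\Delta-\xi$. The identity $\mean{|\phi_x|^4}=2\mean{|z|^4}-\sum_k\mean{X_k^2}$ then gives
\[
\mean{|\phi_x|^4}_{\mu_0}-\mean{|\phi_x|^4}_{\mu_*}=-3\sigma^2(1+o(1))\qquad\text{as }\sigma/\Delta\to0\,.
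\]

\section{Example dispersion relations}\label{sec:examples}

\subsection{Nearest neighbour interactions}

Let $\omega(k)=\sum_i\sin^2(\pi k_i)$ and $\Lz=\{0\}$, and fix $\rho>\rho_\infty$. The table compares the upper bounds of \cite[Sec.~4.1]{Luk} with the exact orders found above.
\[
\begin{array}{l|ccc}
 & d=3 & d=4 & d\ge5\\ \hline
W_2,\text{ earlier bound} & L & L^{1+o(1)} & L^{d/4}\\
W_2,\text{ exact order} & L^{1/2} & (\ln L)^{1/2} & 1\\
\text{moment error, earlier bound} & L^{-1/2} & L^{-1+o(1)} & L^{-d/4}\\
\text{moment error, exact order} & L^{-2} & L^{-4}\ln L & L^{-d}
\end{array}
\]
The same orders for $W_2$, and the same upper bounds for the moment errors, hold for every $\omega$ in Corollary \ref{th:disp}. This includes irrationally placed minima and anisotropic cases.

\subsection{Subcritical densities}

Let $d\ge1$, let $\omega$ be continuous, and fix $0<\rho<\rho_\infty\le\infty$. Convergence of Riemann sums shows that $u_\rho/V$ has a positive finite limit, so $m_k\asymp1/V$ for all $k$. Theorem \ref{th:gc} gives $W_2(\mu_0,\mugc)\asymp1$, with constants depending on $\omega$ and $\rho$.

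\subsection{Condensates with many modes}\label{sec:many}

Take $d=1$, with $N\ge2$ condensate modes having $\lambda_k=0$ and $n\le N$ normal modes having $\lambda_k=1$. Then $\rhoc=\sigma^2=n$. Suppose $0<\Delta\le N$. The full partition function is a mixture of the functions $\rho\mapsto(\rho-s)_+^{N-1}$, $s>0$, so its logarithmic derivative is at least $(N-1)/\rho\ge\frac14$. By Lemma \ref{th:basic}\,(\ref{it:t}), $\mean{X_k}_{\mu_0}\le\frac45$ on $\Lp$, whereas $\mean{X_k}_{\mu_*}=1$. Hence
\[
w(\mu_0,\mu_*)^2\ge n\bigl(1-\sqrt{4/5}\bigr)^2\,.
\]
If $\Delta=N$ or $n=N$, this matches the upper bound in \eqref{eq:all}. These choices produce every $\eta\ge1$ up to a bounded factor.

If instead $n=1$ and $\Delta\ge N$, then $\eta\le1$ and $t^2\kappa=(N-1)^2/\Delta^2$. The second term in \eqref{eq:exact} is then the larger one for $\Delta<(N-1)^2$. Thus the error term in \eqref{eq:simple} is also optimal.

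\section{Proof of the main result, Theorem \ref{th:main}}\label{sec:main}

We abbreviate $N:=V_0$ and $\nu_r:=\nu_r^{\Lz}$. Let $Z:=Z_{\Lz}$ and $t(r):=Z'(r)/Z(r)$, as in Appendix \ref{sec:basic}, so that $t=t(\Delta)$. We write
\[
z^0=\sqrt R\,\Omega\,,\quad|\Omega|=1\,,\qquad S:=|z^+|^2\,,\qquad\tau:=\sum_{k\in\Lz}\lambda_k|\Omega_k|^2\,.
\]
The law of $\Omega$ under $\nu_r$ is denoted by $\pi_r$, and its expectation by $\mean\cdot_r$. It has density proportional to $\rme^{-r\tau}$ on the unit sphere.

Under $\mu_0$, the normal fluid has density proportional to $Z(\rho-S)$ with respect to $\mu_+$. Given $S$, the variables $z^0$ and $z^+$ are independent, with laws $\nu_{\rho-S}$ and $\nu_S^{\Lp}$. The latter is also the conditional law of $z^+$ under $\mu_+$.

We begin with transport estimates for the direction $\Omega$. A function or a set is called \emph{gauge invariant} if it depends only on the moduli $|\Omega_k|$. When $N=1$, such functions are constant and $\pi_r$ does not depend on $r$.

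\begin{lemma}\label{th:sphere}
Let $N\ge2$. If $h>0$ is smooth and gauge invariant, and $\mean h_r=1$, then
\begin{equation}\label{eq:chi}
w(h\pi_r,\pi_r)\le4\|h-1\|_{L^2(\pi_r)}\,.
\end{equation}
For $0<r<r'$,
\begin{equation}\label{eq:speed}
w(\pi_r,\pi_{r'})\le C(r'-r)\min\Bigl(\frac{\sqrt N}{r},\frac{N}{r^2t(r')}\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider a chord $x(v)=(1-v)x^0+vx^1$, $0\le v\le1$, of the unit simplex, with endpoints on the boundary. Since $v(1-v)(x^1_k-x^0_k)^2\le x_k(v)x_k(1-v)$, the curve $(\sqrt{x_k(v)})_k$ on the unit sphere has squared speed
\[
\frac14\sum_k\frac{(x^1_k-x^0_k)^2}{x_k(v)}\le\frac1{4v(1-v)}\,.
\]
Its length over $[s,s']$ is therefore at most $(s'-s)/(2s(1-s'))$. This is half of the cross-ratio distance between $x(s)$ and $x(s')$.

The vector $(|\Omega_k|^2)_k$ is log-concave on the simplex. Thus (B4) in Appendix \ref{sec:known} gives, for a closed gauge invariant set $B$ and its geodesic $\varepsilon$-neighbourhood $B_\varepsilon$,
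\[
\pi_r(B_\varepsilon\setminus B)\ge2\varepsilon\,\pi_r(B)(1-\pi_r(B_\varepsilon))\,.
\]
Hence the boundary measure of $B$ is at least $\min(\pi_r(B),1-\pi_r(B))$. Cheeger's argument uses only level sets, and so it yields
\begin{equation}\label{eq:poincare}
\Var_r\psi\le4\mean{|\nabla\psi|^2}_r\qquad\text{for smooth gauge invariant }\psi\,.
\end{equation}

We pass to transport by the usual flow argument; see \cite{Peyre,Liu}. Let $\mathcal L:=\operatorname{div}\nabla-r\nabla\tau\cdot\nabla$ on the sphere. For smooth gauge invariant $g$, the mean zero solution of $-\mathcal L\psi=g-\mean g_r$ is smooth, and it is gauge invariant by uniqueness. Define the seminorm $\|g\|_{-1}:=\|\nabla\psi\|_2$, with norms taken in $\pi_r$. By \eqref{eq:poincare}, $\|g\|_{-1}\le2(\Var_rg)^{1/2}$.

For $g=h$, the measures $(1-s+sh)\pi_r$, $0\le s\le1$, are carried by the velocity field $\nabla\psi/(1-s+sh)$. Its $L^2$ norm in the moving measure is at most $\|h\|_{-1}/\sqrt{1-s}$, and integration gives \eqref{eq:chi}.

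Similarly, $\partial_r\pi_r=-(\tau-\mean\tau_r)\pi_r$, so the path $r\mapsto\pi_r$ has speed at most $\|\tau\|_{-1}$. By Lemma \ref{th:basic}, $\|\tau\|_{-1}\le2\sqrt N/r$. As $t(\cdot)$ is positive and nonincreasing, it remains to show that
\begin{equation}\label{eq:second}
\|\tau\|_{-1}\le CN/(r^2t(r))\,.
\end{equation}
Put $a_k:=(\lambda_k+t(r))^{-1}\le1/t(r)$ and $q:=\sum_ka_k|\Omega_k|^2$. On the sphere,
\[
\operatorname{div}\nabla q=4\sum_ka_k-4Nq\,,\qquad\nabla\tau\cdot\nabla q=4-4q\,(\tau+t(r))\,.
\]
Using $r\,t(r)=N-1-r\mean\tau_r$, we obtain
\[
r\mean q_r\,\tau=\tfrac14\mathcal Lq-(q-\mean q_r)\bigl(r(\tau-\mean\tau_r)-1\bigr)+\text{constant}\,.
\]
Let $x_k:=\mean{|\Omega_k|^2}_r$. Lemma \ref{th:basic} gives $x_k\le a_k/r$, and consequently
\[
\mean q_r\ge r\sum_kx_k^2\ge\frac rN\,,\qquad
\Var_rq\le\sum_ka_k^2x_k^2\le\frac{\mean q_r}{r\,t(r)^2}\,,\qquad
\|\mathcal Lq\|_{-1}^2=\|\nabla q\|_2^2\le\frac{4\mean q_r}{t(r)}\,.
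\]
By H\"older's inequality and (B1), the product term has $L^2$ norm at most $C(N\Var_rq)^{1/2}$. Since $t(r)\le N/r$, we conclude that $r\mean q_r\|\tau\|_{-1}\le C(N\mean q_r/r)^{1/2}/t(r)$. Together with $\mean q_r\ge r/N$, this proves \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of items \ref{it:all} and \ref{it:any}]
The function $Z$ is nondecreasing, so $S$ is stochastically smaller under $\mu_0$ than under $\mu_+$. By (B2),
\[
\mu_0(R\ge\Delta+\sigma/8)\ge\mu_+(S\le\rhoc-\sigma/8)\ge\rme^{-1}-\tfrac18\,.
\]
Since $|z^0|=\sqrt\Delta$ under $\mu_*$, the lower bound in \eqref{eq:all} follows. Under $\nu\otimes\mu_+$, the variable $|z|^2$ has a density bounded by $1/\sigma$. It thus differs from $\rho$ by at least $\sigma/4$ with probability at least $\frac12$. Since $|z|=\sqrt\rho$ under $\mu_0$, this proves item \ref{it:any}.

For the upper bound, let $\bar R:=\mean R_{\mu_0}$ and choose $k_0$ with $\lambda_{k_0}=0$. By \eqref{eq:tail},
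\[
\mu_0(X_k>x)=\rme^{-\lambda_kx}\mu_0(X_{k_0}>x)\,.
\]
Thus $X_{k_0}$ has the largest mean among the occupations, and this mean is at least $\bar R/N$. By (B3), $\mu_0(X_{k_0}\le x)\le Nx/\bar R$. For $k\in\Lp$ we get
\[
0\le\frac1{\lambda_k}-\mean{X_k}_{\mu_0}=\int_0^\infty\rme^{-\lambda_kx}\mu_0(X_{k_0}\le x)\,\rmd x\le\frac N{\bar R\lambda_k^2}\,.
\]
Summation gives $0\le\bar R-\Delta\le N\sigma^2/\bar R$. In particular,
\begin{equation}\label{eq:ground}
\mu_0(X_{k_0}\le x)\le\frac{Nx}\Delta\,,\qquad\bar R-\Delta\le\min\Bigl(\frac{N\sigma^2}\Delta,\sqrt N\sigma\Bigr)\,.
\end{equation}
Also, $\Var_{\mu_0}R=\Var_{\mu_0}S\le\sigma^2$ by Lemma \ref{th:basic}\,(\ref{it:var}).

Couple the two laws of $S$ monotonically and apply Lemma \ref{th:basic}\,(\ref{it:mono}). This couples the normal fluids at a mean square cost of at most $\bar R-\Delta$. Given both normal fluids, couple $\nu_R$ and $\nu_\Delta$ optimally. The result is a coupling of $\mu_0$ and $\mu_*$, and using $w(\nu_{\bar R},\nu_\Delta)^2\le\bar R-\Delta$ we find
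\[
w(\mu_0,\mu_*)^2\le3(\bar R-\Delta)+2\mean{w(\nu_R,\nu_{\bar R})^2}_{\mu_0}\,.
\]
For all $r>0$,
\[
w(\nu_r,\nu_{\bar R})^2\le\min\bigl(|r-\bar R|,\,CN(r-\bar R)^2/\bar R\bigr)\,.
\]
The first bound is Lemma \ref{th:basic}\,(\ref{it:mono}), and it implies the second when $|r-\bar R|>\bar R/2$. Otherwise, use $w(\nu_r,\nu_{\bar R})\le|\sqrt r-\sqrt{\bar R}|+\sqrt{\bar R}\,w(\pi_r,\pi_{\bar R})$ and \eqref{eq:speed}. The last expectation is therefore at most $\min(\sigma,CN\sigma^2/\Delta)$. With \eqref{eq:ground}, this proves \eqref{eq:all}.
\end{proof}

\begin{proof}[Proof of item \ref{it:exact}]
Set $a:=\sigma^2/\Delta$ and $\epsilon:=\sqrt N\sigma/\Delta\le\eta$. We will use
\begin{equation}\label{eq:scales}
\sigma\epsilon^2=\eta a\,,\qquad\Delta\epsilon^4=\eta^2a\,,\qquad\sigma\epsilon^3\le\eta^2a\,.
\end{equation}
If $\epsilon>\frac1{12}$, then $\eta>\frac1{12}$ and $N<144$, and the claim follows from item \ref{it:all}. Assume from now on that $\epsilon\le\frac1{12}$.

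\emph{(Step 1: centring.)}
By continuity there is $r\in[\Delta,\rho]$ such that, with $u:=t(r)$,
\[
r+\sum_{k\in\Lp}(\lambda_k+u)^{-1}=\rho\,.
\]
Since $0\le u\le N/\Delta$, $\lambda_k^{-1}\le\sigma$ on $\Lp$, and $-N/s^2\le t'(s)\le0$, we have
\begin{equation}\label{eq:centre}
\frac u{\lambda_k}\le\eta\quad(k\in\Lp)\,,\qquad r-\Delta\le u\sigma^2\le\eta\sigma=\epsilon^2\Delta\,,\qquad u\le t\le u(1+\epsilon^2)\,.
\end{equation}
Let $\mu_+^u$ be the Gaussian measure $\mu_+$ with $\lambda_k$ replaced by $\lambda_k+u$. Let $\PP:=\pi_r\otimes\mu_+^u$, with expectation $\E$, and define
\[
\xi:=S-(\rho-r)\,,\qquad\zeta:=\frac{\sqrt N\xi}r\,,\qquad T:=\frac{r(\tau-\mean\tau_r)}{\sqrt N}\,.
\]
Under $\PP$, the variables $\zeta$ and $T$ are independent and centred. Moreover, $\E\zeta^2\le\epsilon^2$, and $\E|\zeta|^p\le C_p\epsilon^p$ by (B1).

\emph{(Step 2: density estimates.)}
Under $\mu_0$ we have $R=r-\xi$, and the density of $(\Omega,z^+)$ with respect to $\PP$ is proportional to $R^{N-1}\rme^{\xi(\tau+u)}$ on $\{R>0\}$. As $u=(N-1)/r-\mean\tau_r$, it is proportional to
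\[
g:=b(\zeta)\rme^{\zeta T}\,,\qquad b(\zeta):=\one_{\{\zeta<\sqrt N\}}\Bigl[\Bigl(1-\frac\zeta{\sqrt N}\Bigr)\rme^{\zeta/\sqrt N}\Bigr]^{N-1}\,.
\]
For $|\zeta|\le\frac12$ we have $\rme^{-\zeta^2}\le b\le1$. The average of $g$ over $\Omega$ is
\[
\bar g=b(\zeta)\mean{\rme^{\zeta T}}_r=\rme^{u\xi}Z(r-\xi)/Z(r)\,.
\]
By Jensen's inequality and the log-concavity of $Z$, we get $b\le\bar g\le1$. Taking $\zeta=\pm\frac12$ shows that $\E\rme^{|T|/2}\le3$. With $G:=\{|\zeta|\le\frac18\}$, it follows that
\begin{equation}\label{eq:g}
1-64\zeta^2\le\bar g\one_G\le1\,,\qquad|g\one_G-1|\le8|\zeta|(1+|T|)\rme^{|T|/8}\,.
\end{equation}
In particular, $K:=\E[g\one_G]$ lies in $[1-64\epsilon^2,1]\subset[\frac12,1]$.

Let $\mu_0'$ be $\mu_0$ conditioned on $G$. Under $\mu_0'$, the pair $(\Omega,z^+)$ has density $g\one_G/K$, and $z^+$ has density $\bar g\one_G/K$. By \eqref{eq:g},
\begin{equation}\label{eq:L2}
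\|g\one_G/K-1\|_{L^2(\PP)}\le C\epsilon\,,\qquad\|\bar g\one_G/K-1\|_{L^2(\PP)}\le C\epsilon^2\,.
\end{equation}
The direction $\Omega$ has the smooth positive density $h(T):=\E[g\one_G\,|\,T]/K$. Because $\E\zeta=0$, this density varies only at second order:
\[
|h'(T)|=K^{-1}\bigl|\E[\zeta(g\one_G-1)\,|\,T]\bigr|\le C\epsilon^2(1+|T|)\rme^{|T|/8}\,.
\]
Hence $\|h-1\|_2\le\|h-h(0)\|_2\le C\epsilon^2$. Lemma \ref{th:sphere} and \eqref{eq:centre} now give
\begin{equation}\label{eq:dir}
w(h\pi_r,\pi_\Delta)\le C\epsilon^2+C\frac{N(r-\Delta)}{\Delta^2u}\le C\epsilon^2\,.
\end{equation}
If $N=1$, the left hand side is zero.

\emph{(Step 3: the conditioning is negligible.)}
The density of $\xi$ under $\mu_0$ with respect to $\PP$ is $\bar g/\E\bar g\le2$. Couple its laws under $\mu_0$ and $\mu_0'$ by keeping $\xi$ on $G$ and resampling it otherwise. Resampling decreases $|\xi|$, so the mean displacement is at most $4\E[|\xi|\one_{G^c}]\le C\E[|\xi||\zeta|^3]\le C\sigma\epsilon^3$. Applying Lemma \ref{th:basic}\,(\ref{it:mono}) to both the condensate and the normal fluid, we get
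\begin{equation}\label{eq:trunc}
w(\mu_0,\mu_0')^2\le C\sigma\epsilon^3\le C\eta^2a\,.
\end{equation}

\emph{(Step 4: the coupling.)}
Let $\alpha_k:=(1+u/\lambda_k)^{1/2}\in[1,\sqrt2]$ for $k\in\Lp$. A sample of $\mu_*$ can be written as $z'=(\sqrt\Delta\,\Omega',(\alpha_ky_k)_k)$, where $(\Omega',y)$ has law $\pi_\Delta\otimes\mu_+^u$. For any coupling of $z'$ with $z\sim\mu_0'$,
\begin{align}
|z-z'|^2={}&(\sqrt R-\sqrt\Delta)^2+\sum_{k\in\Lp}(\alpha_k-1)\bigl(\alpha_k|y_k|^2-X_k\bigr)\nonumber\\
&+\sqrt{R\Delta}\,|\Omega-\Omega'|^2+\sum_{k\in\Lp}\alpha_k|z_k-y_k|^2\,.\label{eq:identity}
\end{align}
The mean of the first line does not depend on the coupling, and the second line is nonnegative.

To make the second line small, first couple $\Omega$ and $\Omega'$ optimally. Given both, couple the conditional law $\mu_0'(\rmd z^+|\Omega)$ optimally with $\mu_+^u$. Then $y$ is independent of $\Omega'$, as required. By the chain rule, the average relative entropy of this conditional law with respect to $\mu_+^u$ is at most that of the law of $(\Omega,z^+)$ with respect to $\PP$. By \eqref{eq:L2}, the latter is at most $C\epsilon^2$. The variances of $\mu_+^u$ are at most $\sigma$, so (B5) bounds the mean of $|z^+-y|^2$ by $C\sigma\epsilon^2$. Since $R\le2\Delta$ on $G$, \eqref{eq:dir} and \eqref{eq:scales} show that the second line of \eqref{eq:identity} has mean at most $C\eta a$.

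\emph{(Step 5: the leading terms.)}
We have $R-\Delta=r-\Delta-\xi$ and $\E\xi^2=\sigma^2(1+O(\eta))$. By \eqref{eq:centre} and \eqref{eq:L2}, under $\mu_0'$ the mean of $(R-\Delta)^2$ is $\sigma^2(1+O(\eta))$, and that of $|R-\Delta|^3$ is $O(\sigma^3)$. The elementary inequality
\[
\Bigl|(\sqrt R-\sqrt\Delta)^2-\frac{(R-\Delta)^2}{4\Delta}\Bigr|\le\frac{|R-\Delta|^3}{\Delta^2}
\]
shows that the first term in \eqref{eq:identity} has mean $\frac a4(1+O(\eta))$. The second term has mean
\[
\sum_{k\in\Lp}\bigl(\lambda_k^{-1/2}-(\lambda_k+u)^{-1/2}\bigr)^2-\E\Bigl[\Bigl(\frac{\bar g\one_G}K-1\Bigr)\sum_{k\in\Lp}(\alpha_k-1)(X_k-\E X_k)\Bigr]\,.
\]
By \eqref{eq:centre}, the first sum equals $\frac14t^2\kappa(1+O(\eta))$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality, the expectation is $O(\epsilon^2\sigma)=O(\eta a)$. Therefore
\[
w(\mu_0',\mu_*)^2=\tfrac14(a+t^2\kappa)(1+O(\eta))\,.
\]
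The triangle inequality and \eqref{eq:trunc} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:mu1}]
We may assume $N\ge2$. We have $\tau\le\delta\min_{\Lp}\lambda_k$ and $\delta\le\frac14$. For $0\le s\le\delta\min_{\Lp}\lambda_k$,
\[
0\le(\ln M)'(s)=\sum_{k\in\Lp}\frac s{\lambda_k(\lambda_k-s)}\le2s\sigma^2\,,\qquad s\sigma^2\le\delta\rhoc\le\frac\Delta{4N}\,.
\]
Hence $1\le M(s)\le\rme^{s\Delta/(4N)}$. Let $U:=\Delta\tau/N$. Then $\mean U_\Delta\le1$, and \eqref{eq:polar} gives
\[
\mean{\rme^U}_\Delta=\Bigl(1-\frac1N\Bigr)^{1-N}\frac{Z(\Delta-\Delta/N)}{Z(\Delta)}\le\rme\,.
\]
By the mean value theorem,
\[
|M(\tau)-M(\mean\tau_\Delta)|\le C\,\frac{N\sigma^2}\Delta\,|\tau-\mean\tau_\Delta|\,(1+U)\rme^{U/4}\,.
\]
By (B1) and Lemma \ref{th:basic}, $\|\tau-\mean\tau_\Delta\|_6\le C\sqrt N/\Delta$, while $\|(1+U)\rme^{U/4}\|_3\le C$. H\"older's inequality gives $\Var_\Delta M(\tau)\le CN^3\sigma^4/\Delta^4$. Since $M\ge1$, \eqref{eq:chi} yields
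\[
w(\mu_1,\mu_*)^2\le CN^3\sigma^4/\Delta^3=CN\eta^2\sigma^2/\Delta\,.
\]
Finally, \eqref{eq:oldhyp} implies the assumption on $\delta$, as well as $\sigma^2\le\rhoc^2\varepsilon_L$ and $\eta\le1$. Thus \eqref{eq:new} follows from \eqref{eq:all}.
\end{proof}

\section{Proof of the equivalence of ensembles, Theorem \ref{th:gc}}\label{sec:gc}

By rescaling $z$, we may assume that $\sum_km_k^2=1$. Define
\[
A_s:=\{k:m_k>s\}\,,\qquad p(s):=\sum_{k\in A_s}m_k^2\,,\qquad
D:=\int_0^\infty p(s)^2\rmd s=\sum_{k,l}m_k^2m_l^2\min(m_k,m_l)\,.
\]
We have to prove that $w(\mu_0,\mugc)^2\asymp D$. Write $\xi_k:=X_k-m_k$ and $\xi_A:=\sum_{k\in A}\xi_k$. Then $\mu_0$ is $\mugc$ conditioned on $\xi_{\Lambda^*}=0$. Let $f$ be the density of $\xi_{\Lambda^*}$ under $\mugc$. It is log-concave with mean zero and variance one, so $f\le1$ and $f(0)\ge\frac18$.

\emph{(Step 1: moments under $\mu_0$.)}
By \eqref{eq:tail},
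\begin{equation}\label{eq:tailf}
\mu_0(X_k>x)=\rme^{-x/m_k}f(-x)/f(0)\,,\qquad x\ge0\,.
\end{equation}
Integrating $f(-x-v)f(0)\le f(-x)f(-v)$ over $v>0$ and using (B2), we get $f(-x)/f(0)\ge1-\rme x$. In the same way, $f(x)/f(0)\ge1-\rme x$. Since $f(x)f(-x)\le f(0)^2$ and $f\le8f(0)$, it follows that $|f(-x)/f(0)-1|\le Cx$. As $m_k\le1$, \eqref{eq:tailf} and Lemma \ref{th:basic}\,(\ref{it:var}) give, for all $a_k\ge0$,
\begin{equation}\label{eq:moments}
\mean{X_k}_{\mu_0}\asymp m_k\,,\qquad|\mean{\xi_k}_{\mu_0}|\le Cm_k^2\,,\qquad
\Bigl\langle\Bigl(\sum_ka_k\xi_k\Bigr)^2\Bigr\rangle_{\mu_0}\le C\sum_ka_k^2m_k^2\,.
\end{equation}

\emph{(Step 2: an Edgeworth expansion.)}
Suppose $0<b_j\le b\le\frac14$ and $\sum_jb_j^2=1$, and let $\beta:=\sum_jb_j^3\le b$. Let $g$ be the density of $\sum_jb_j(\mathcal E_j-1)$, where the $\mathcal E_j$ are independent standard exponential variables. Its characteristic function is $\hat g(\theta)=\rme^{-\theta^2/2+v(\theta)}$, where
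\[
\operatorname{Re}v\ge0\,,\qquad|v|\le b|\theta|^3/3\,,\qquad|v-\beta(\ci\theta)^3/3|\le b^2\theta^4/4\,.
\]
By concavity of the logarithm, $|\hat g(\theta)|\le(1+\theta^2/16)^{-8}$. Hence
\[
\bigl|\hat g(\theta)-\rme^{-\theta^2/2}(1+\beta(\ci\theta)^3/3)\bigr|\le b^2(\theta^4+\theta^6)(1+\theta^2/16)^{-8}\,.
\]
Let $\varphi$ be the standard normal density and $\varphi_0:=\varphi(0)$. By Fourier inversion, $g-\varphi+\frac\beta3\varphi'''$ and its first two derivatives are uniformly $O(b^2)$. Thus $\|g''\|_\infty\le C$, and for $|x|\le2b$,
\begin{equation}\label{eq:edge}
g(x)=\varphi_0+O(b)\,,\qquad g'(x)=-\varphi_0(x+\beta)+O(b^2)\,,\qquad g''(x)=-\varphi_0+O(b)\,.
\end{equation}

\emph{(Step 3: the upper bound.)}
Let $s_*:=\inf\{s\geq0:p(s)\le\frac1{17}\}$. Then $p(s_*)\le\frac1{17}$ and $s_*\le17^2D$.

We first consider $s\ge s_*$ with $A_s\ne\emptyset$, in the spirit of \cite{DF}. Write $p=p(s)$ and $b:=\sqrt{p/(1-p)}\le\frac14$. Outside $A_s$ we have $m_k\le s<\sqrt p$, so Step 2 applies to the weights $m_k/\sqrt{1-p}$, $k\notin A_s$. The marginal of $\mu_0$ on $A_s$ has density
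\[
\frac{g(-Y)}{\sqrt{1-p}\,f(0)}\,,\qquad Y:=\frac{\xi_{A_s}}{\sqrt{1-p}}\,,
\]
with respect to that of $\mugc$. Here $|g(-Y)-g(0)|\le C(b|Y|+Y^2)$, and $Y$ has mean zero and variance $b^2$ under $\mugc$. Thus the variance of this density, and hence the relative entropy of the two marginals, is at most $Cb^4\le Cp(s)^2$.

The full measure $\mu_0$ has infinite relative entropy, so we smooth the remaining modes $B:=\Lambda^*\setminus A_{s_*}$. Let $\theta$ be independent and uniform on $[0,1]$, and let $\tilde\mu$ be the law obtained from $\mu_0$ by replacing $z_k$ with $\rme^{-\theta m_k/2}z_k$ for $k\in B$. By \eqref{eq:moments},
\[
w(\mu_0,\tilde\mu)^2\le C\sum_{k\in B}m_k^3\le Cs_*\,.
\]
Put $Q:=\sum_{k\in B}m_kX_k$. The map from $(\theta,X)$, with $X$ in the open simplex, to the new occupations is injective, because $\sum_{k\in B}\rme^{\theta m_k}\tilde X_k$ is strictly increasing in $\theta$ for fixed $\tilde X$. Its Jacobian with respect to $\rmd\theta\,\delta(\xi_{\Lambda^*})\rmd X$ is $Q\exp(-\theta\sum_Bm_k)$. Therefore, at the image point,
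\[
\frac{\rmd\tilde\mu}{\rmd\mugc}=\frac1{f(0)Q}\exp\sum_{k\in B}\Bigl(\theta m_k+(\rme^{-\theta m_k}-1)\frac{X_k}{m_k}\Bigr)\le\frac8Q\,\rme^{|\xi_B|+Q/2}\,.
\]
By \eqref{eq:moments}, $\mean Q_{\mu_0}\asymp1$ and $\mean{|\xi_B|}_{\mu_0}\le C$. By (B3), $\mean{\ln(1/Q)}_{\mu_0}\le C$. Thus $\Ent(\tilde\mu|\mugc)\le C$, and the same bound holds for all marginals. For $s\ge s_*$, the marginals of $\tilde\mu$ and $\mu_0$ on $A_s$ coincide. Now (B5) gives
\[
w(\tilde\mu,\mugc)^2\le Cs_*+C\int_{s_*}^\infty p(s)^2\rmd s\le CD\,,
\]
and the upper bound follows.

\emph{(Step 4: the lower bound when all variances are small.)}
Suppose that $b:=\max_km_k\le b_0$, where $b_0\le\frac14$ is a small absolute constant, and let $\beta:=\sum_km_k^3\le b$. Let $f_{kl}$ be the convolution of $f$ with two exponential densities of means $m_k$ and $m_l$. With $\psi_k:=(1-\ci\theta m_k)^{-1}$, we have under $\mugc$
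\[
\mean{\xi_k\rme^{\ci\theta X_k}}=\ci\theta m_k^2\psi_k^2\,,\qquad\mean{(\xi_k^2-m_k^2)\rme^{\ci\theta X_k}}=2\ci\theta m_k^3\psi_k^3\,.
\]
Fourier inversion and \eqref{eq:edge} then give, for $k\ne l$,
\begin{align*}
\mean{\xi_k\xi_l}_{\mu_0}&=m_k^2m_l^2\,f_{kl}''(0)/f(0)=-m_k^2m_l^2(1+O(b))\,,\\
\mean{\xi_k^2}_{\mu_0}-m_k^2&=-2m_k^3\,f_{kk}'(0)/f(0)=-2m_k^3(2m_k-\beta+O(b^2))\,.
\end{align*}
Let $A=A_s$ be nonempty and $p=p(s)$, so that $b^2\le p$. Summation yields
\[
\mean{\xi_A^2}_{\mugc}-\mean{\xi_A^2}_{\mu_0}=p^2+3\sum_Am_k^4-2\beta\sum_Am_k^3+O(bp^2)\,.
\]
Here $2\beta\sum_Am_k^3\le2p(\sum_Am_k^4)^{1/2}\le\frac13p^2+3\sum_Am_k^4$. Thus the difference is at least $p^2/2$ if $b_0$ is small enough.

We combine all scales in one test function,
\[
F:=\int_0^\infty\xi_{A_s}^2\,\rmd s=\sum_k\xi_kU_k\,,\qquad U_k:=\sum_l\min(m_k,m_l)\,\xi_l\,.
\]
We have shown that $\mean F_{\mugc}-\mean F_{\mu_0}\ge D/2$. Take an optimal coupling of $z\sim\mu_0$ and $z'\sim\mugc$. Then $F'-F=\sum_k(X_k'-X_k)(U_k+U_k')$ and $|X_k'-X_k|\le|z_k-z_k'|(|z_k|+|z_k'|)$. By H\"older's inequality, (B1) and \eqref{eq:moments},
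\[
\sum_k\E\bigl[(|z_k|+|z_k'|)^2(U_k+U_k')^2\bigr]\le C\sum_{k,l}m_k\min(m_k,m_l)^2m_l^2\le CD\,.
\]
The Cauchy--Schwarz inequality gives $D/2\le C\sqrt D\,w(\mu_0,\mugc)$, as required.

\emph{(Step 5: the lower bound when some variance is large.)}
Suppose $m_k>b_0$ for some $k$. Since $D\le1$, it suffices to show that $w(\mu_0,\mugc)\ge c$. If $f(-x)>f(0)/2$, then $f\ge\frac1{16}$ on $[-x,0]$ by log-concavity, and so $x\le16$. By \eqref{eq:tailf}, $\mu_0(X_k>x)\le\frac12\mugc(X_k>x)$ for $x>16$. Testing with the 1-Lipschitz function $(|z_k|-4)_+$ gives
\[
w(\mu_0,\mugc)\ge\frac12\int_4^\infty\rme^{-v^2/b_0}\,\rmd v\,.
\]
This completes the proof of the Theorem.\qed

\appendix

\section{Basic properties of the constrained measures}\label{sec:basic}

Let $(\lambda_k)_{k\in A}$ be any family of $n\ge1$ nonnegative numbers. Under $\nu_r^A$, the phases of the $z_k$ are uniform and independent of each other and of $X$. The vector $X$ has density proportional to $\exp(-\sum_k\lambda_kX_k)$ on the simplex $\sum_kX_k=r$, and so it is log-concave. The \emph{partition function} $Z_A$ is the convolution of the functions $\one_{\{x>0\}}\rme^{-\lambda_kx}$. It is log-concave and vanishes for $r\le0$. For $r>0$,
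\begin{equation}\label{eq:polar}
Z_A(r)=\frac{r^{n-1}}{(n-1)!}\int\rme^{-r\tau}\,\rmd\Omega\,,\qquad\tau=\sum_{k\in A}\lambda_k|\Omega_k|^2\,,
\end{equation}
where $\rmd\Omega$ is the uniform probability measure on the unit sphere of $\C^A$. Shifting the variable $X_k$ by $x\ge0$ gives
\begin{equation}\label{eq:tail}
\nu_r^A(X_k>x)=\rme^{-\lambda_kx}Z_A(r-x)/Z_A(r)\,.
\end{equation}

The first two statements below are instances of results in \cite{JP,Efron}, and the variance bound in the third is closely related to the varentropy bound in \cite{FMW}. We include the short proofs.

\begin{lemma}\label{th:basic}
With expectations taken under $\nu_r^A$, the following hold.
\begin{enumerate}
\item\label{it:var} If all $a_k\ge0$, then $\Var(\sum_ka_kX_k)\le\sum_ka_k^2\mean{X_k}^2$.
\item\label{it:mono} For $r,r'>0$, we have $w(\nu_r^A,\nu_{r'}^A)^2\le|r-r'|$.
\item\label{it:t} Suppose some $\lambda_k$ is zero, and let $t_A:=Z_A'/Z_A$. Then
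\[
0\le t_A(r)=\frac{n-1}r-\mean\tau\,,\qquad t_A'(r)=\Var\tau-\frac{n-1}{r^2}\le0\,,\qquad\mean{X_k}\le\frac1{\lambda_k+t_A(r)}\,.
\]
Moreover, $t_A(r)>0$ if $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\ge0$, the quantity $\rme^{-\lambda_kx-\lambda_ly}Z_A(r-x-y)/Z_A(r)$ equals $\nu_r^A(X_k>x,X_l>y)$ if $k\ne l$, and $\nu_r^A(X_k>x+y)$ if $k=l$. By log-concavity it is at most $\nu_r^A(X_k>x)\,\nu_r^A(X_l>y)$. Integration gives $\mean{X_kX_l}\le\mean{X_k}\mean{X_l}$ for $k\ne l$, and $\mean{X_k^2}\le2\mean{X_k}^2$. This proves item \ref{it:var}.

For item \ref{it:mono}, we construct by induction on $n$ a coupling of all the $\nu_r^A$ in which every $X_k$ is nondecreasing in $r$. The case $n=1$ is trivial. For $n\ge2$, fix $k$. By \eqref{eq:tail}, $r-X_k$ has distribution function $\Gamma(y)/\Gamma(r)$ on $[0,r]$, where $\Gamma(y):=\rme^{\lambda_ky}Z_A(y)$ is strictly increasing and log-concave. We realize it as $y(r):=\Gamma^{-1}(U\Gamma(r))$, with $U$ uniform on $[0,1]$. Then $y'(r)=(\ln\Gamma)'(r)/(\ln\Gamma)'(y(r))\in[0,1]$, so both $y(r)$ and $X_k=r-y(r)$ are nondecreasing. Apply the induction hypothesis to the other modes, whose total mass is $y(r)$. Using the same phases for all $r$, we get $|z(r)-z(r')|^2\le\sum_k|X_k(r)-X_k(r')|=|r-r'|$.

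The identities in item \ref{it:t} follow from \eqref{eq:polar}, and $t_A'\le0$ by log-concavity. If some $\lambda_k$ is zero and $n\ge2$, then $Z_A'$ is the partition function of the other modes, which is positive. Finally, insert $Z_A(r-x)\le Z_A(r)\rme^{-t_A(r)x}$ into \eqref{eq:tail} and integrate.
\end{proof}

\section{Log-concavity and transport inequalities}\label{sec:known}

Log-concavity is preserved by convolutions and affine images. In particular, affine functions of $X$ are log-concave under $\nu_r^A$ and under the Gaussian measures used above. For (B1), (B2) and (B4) we refer to \cite{LV}.

\begin{itemize}
\item[(B1)] If $Y$ is a real log-concave variable, then $\|Y\|_p\le C_p\|Y\|_1$ for all $1\le p<\infty$ (Borell's inequality).

\item[(B2)] If $Y$ has a log-concave density $f$ with mean zero and variance one, then $f\le1$ and $f(0)\ge\frac18$. Both $\PP(Y\le0)$ and $\PP(Y\ge0)$ are at least $1/\rme$.

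\item[(B3)] If $Y>0$ is log-concave, then $\PP(Y\le x)\le x/\E Y$. Indeed, its tail function is log-concave, so $\PP(Y>x+y)\le\PP(Y>x)\PP(Y>y)$. Hence $\E Y\le x+\PP(Y>x)\,\E Y$.

\item[(B4)] Let $\pi$ be a probability measure with a log-concave density on a convex body. For interior points $x,y$, let $x^0,x^1$ be the endpoints of the chord through them, in the order $x^0,x,y,x^1$. Their \emph{cross-ratio distance} is
\[
\frac{|x-y|\,|x^0-x^1|}{|x^0-x|\,|y-x^1|}\,.
\]
If the body is partitioned into measurable sets $S_1,S_2,S_3$, and the cross-ratio distance between $S_1$ and $S_2$ is at least $\varepsilon$, then $\pi(S_3)\ge\varepsilon\,\pi(S_1)\pi(S_2)$.

\item[(B5)] Let $\gamma$ be a product of rotation invariant complex Gaussian measures with $\mean{|z_k|^2}=m_k$, and let $\mu$ be a probability measure on the same space. Let $H(s)$ be the relative entropy of $\mu$ with respect to $\gamma$ after both are restricted to the modes with $m_k>s$. Then
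\[
w(\mu,\gamma)^2\le\int_0^\infty H(s)\,\rmd s\le\max_km_k\;\Ent(\mu|\gamma)\,.
\]
For one mode this is Talagrand's inequality \cite{Tal}, and the general case follows from his tensorization argument. Order the modes so that $m_1\ge m_2\ge\cdots\ge m_n$, set $m_{n+1}:=0$, and couple the conditional laws of the modes successively. If $H_j$ is the relative entropy of the first $j$ modes, the chain rule bounds the total cost by $\sum_jm_j(H_j-H_{j-1})=\sum_j(m_j-m_{j+1})H_j$. This is the integral above.
\end{itemize}

\end{document}
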